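# Creep barrier of a driven interface near the depinning threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the thermally activated motion of an infinite elastic interface at forces $f$ just below the depinning threshold $f_c$. Starting from the Langevin equation on $\mathbb Z^d$ with smooth random pins, we prove two bounds on the barrier in the Arrhenius law $v\sim\exp[-U(f)/T]$, valid in every dimension. *i)* For pins of any strength, $U(f)\ge c(f_c-f)^{3/2}$. *ii)* For strong pins, $U(f)\le(f_c-f)^{3/2}$ up to a power of a logarithm. The barrier exponent is then $3/2$, so the linear law found with the functional renormalization group is not a general property of short-range disorder. The second bound rests on a proof that the soft modes of the pinned interface remain localized near threshold.

## I. Introduction

Magnetic domain walls, flux lines and charge density waves are elastic objects that move through frozen impurities [1,2]. At zero temperature they stay pinned until the drive $f$ reaches a threshold $f_c$. At $T>0$ they creep with a velocity $v\sim\exp[-U(f)/T]$. The barrier diverges at weak drive [3,4], and near threshold it is expected to vanish as

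$$U(f)\propto(f_c-f)^\alpha. \tag{1}$$

Two values of $\alpha$ are in use for smooth disorder. Anderson [5] took $\alpha=1$. Müller, Gorokhov and Blatter [6] derived this value, for short-range disorder in any dimension, from the one-loop flow equations of Chauve *et al.* [4]. A single particle, however, loses its minimum in a saddle-node bifurcation, which gives $\alpha=3/2$. This second value underlies Fisher's mean-field theory [7], Middleton's scaling argument [8], and the theory of independent strong pins [9].

For an extended interface, $3/2$ does not follow from smoothness alone. A string in a washboard potential has $\alpha=5/4$, because its critical nucleus diverges at threshold [10]. In a random medium, simulations find localized soft modes [11], but numerical studies of the barriers treat finite samples [12] or prescribe the elementary barriers as an input [13,14]. The rigorous work known to us concerns pinning [15] and ballistic motion [16,17] without thermal activation.

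In this paper we determine $\alpha$ from the equation of motion of the infinite system. The model, defined in Sec. II, is a lattice interface of dimension $d\ge1$ among smooth pins with random widths and random strengths of order $K$. It includes both random-bond and random-field disorder. Write $\delta=f_c-f$ and $\lambda=\ln(1/\delta)$, and let $v_\pm$ be the upper and lower long-time limits of the mean velocity. We show that, whenever $f_c>0$ and $\delta>0$ is small,

$$v_+(f,T)\le\exp\big[\lambda^C-c\,\delta^{3/2}/T\big]\qquad\text{for all }T>0. \tag{2}$$

For $K$ above a constant $K_0$, independent of $\delta$, we show that $f_c>0$ and that

$$v_-(f,T)\ge\exp\big[-\delta^{3/2}\lambda^C/T\big]\qquad\text{for }0<T\le T_0(\delta). \tag{3}$$

Every limit point $U(f)$ of $-T\ln v_\pm$ as $T\to0$ then satisfies

$$c\,(f_c-f)^{3/2}\le U(f)\le(f_c-f)^{3/2}\ln^C\frac1{f_c-f}. \tag{4}$$

Thus $\alpha=3/2$ in every dimension. The limits of infinite size and infinite time are taken before $T\to0$, so avalanches of all sizes are included. The bound (3) needs strong pins and does not cover the weak Gaussian disorder of Ref. [6].

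Section II constructs surfaces that block the interface below threshold. Section III bounds the rate at which noise crosses them and proves (2). Section IV treats the soft modes and proves (3).

## II. Pinning below threshold

The heights $u_x$, $x\in\mathbb Z^d$, start from zero and obey

$$du_x=[\Delta u_x+F_x(u_x)+f]\,dt+\sqrt{2T}\,dB_x. \tag{5}$$

Here $\Delta$ is the lattice Laplacian and the $B_x$ are independent Brownian motions. The drift is $-\partial_x\mathcal H_f$, where $\partial_x=\partial/\partial u_x$ and

$$\mathcal H_f=\tfrac12\sum_{\langle xy\rangle}(u_x-u_y)^2+\sum_x[V_x(u_x)-fu_x],\qquad V_x(u)=-\int_0^uF_x.$$

The columns $x$ are independent and identically distributed. In each column, a stationary renewal process divides the $u$ axis into intervals $[\theta_i,\theta_i+\xi_i]$, each carrying one pin:

$$P_x(u)=Kh_i\,\phi\Big(\frac{u-\theta_i}{\xi_i}\Big),\qquad F_x=\bar P-P_x, \tag{6}$$

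where $\bar P$ is the mean of $P_x$. We make two assumptions.

*i)* The shape $\phi\in C^2(\mathbb R)$ vanishes outside $(0,1)$ and has maximum $1$. It is positive on an interval $(0,s_1)$ and nonpositive elsewhere. On $(0,s_1)$, the function $\beta(s)=s\phi'(s)/\phi(s)$ has $\beta'<0$.

*ii)* The pairs $(h_i,\xi_i)$ are independent, with a bounded density $q$ that is positive exactly on a rectangle $(h_-,h_+)\times(\xi_-,\xi_+)$, where $h_-,\xi_->0$. Let $\rho$ be the distance from $(h,\xi)$ to the edge of the rectangle. Then $q$ changes by at most a constant factor within distance $\rho/2$, and $\mathbb E\rho^{-1-b}<\infty$ for some $b>0$.

For example, $q$ may be a product of two parabolic densities. The shape $\sin^3 2\pi s$ gives a bounded, short-range correlated potential, and $\sin^4\pi s$ gives random-field disorder.

A bounded, compactly supported spacing density has a renewal density that converges exponentially [18]. Hence, given a column below height $u$, its law above $u+D$ has density $1+O(e^{-cD})$ relative to the unconditioned law.

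We define $v_\pm$ as the upper and lower limits of $\mathbb Eu_0(t)/t$, and set

$$f_c=\inf\{f>0:\ v_-(f,0)>0\}.$$

We use the no-passing rule [19] throughout. Unless stated otherwise, constants $c,C>0$ depend only on $d,\phi,q,K$.

### A. Stable configurations

Let $0\le\eta\le1$. A *move* in a set $Q$ is a finitely supported displacement $z\ge0$ on $Q$ with $|z|_1=\sum_xz_x\le\eta$. Let $\bar Q$ be the union of $Q$ and its outer boundary $\partial Q$. A configuration $u$ on $\bar Q$ is *$(f,\eta)$-stable in $Q$* if $\partial_x\mathcal H_f(u)\ge0$ on $Q$ and no move lowers $\mathcal H_f$. For $\eta=0$ this says that no site is pushed forward. We need two properties.

The first is statistical tilt symmetry [20]. If $\psi$ is deterministic and $\Delta\psi=a$ in $Q$, then $\psi+u$ is stable at force $f$ exactly when $u$ is stable at force $f+a$ in the disorder $F_x(\psi_x+\cdot)$. The shifted disorder has the original law.

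The second is an ordering property, related to those of Ref. [12]. Let $u$ be stable in $Q$, let $y\le u$ on $\partial Q$, and suppose that $z=(y-u)_+$ is a move. Then

$$\mathcal H(y)-\mathcal H(y-z)\ge\mathcal H(u+z)-\mathcal H(u)\ge0. \tag{7}$$

Indeed, $y-z$ equals $u$ on the support of $z$ and is at most $u$ on neighboring sites. Lowering a neighbor raises the cost of a move.

This gives the *minimum rule*. If $u^i$ is stable in $Q_i$, then $W=\min_iu^i$ is stable in a set $\Omega$ provided $u^i\ge W+1$ on each $\partial Q_i\cap\Omega$. To see this, truncate $W+z$ by each $u^i$ in turn and apply (7). The force condition at a site follows from that of the $u^i$ attaining the minimum there.

### B. Blocking surfaces

Fix a power of two $k_0\ge2\sqrt d$ and put $C_0=64dk_0$. Let $\epsilon_0$ be small and $L_0$ large, both independent of $K$.

We call $f$ *$\eta$-blocked at scale $D$* if there is a power of two $L\in[L_0,D]$ with the following property. With probability at least $1-\epsilon_0$, a cube of side $L$ admits an $(f+C_0D/L^2,\eta)$-stable configuration with values in $[0,D]$.

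**Statement 1.** *If $f$ is $\eta$-blocked at scale $D$, then on $\mathbb Z^d$, and on every torus whose side is a multiple of $2L$, there is an everywhere $(f,\eta)$-stable surface $W\ge0$ with*

$$\mathbb P(W_x>CDn)\le e^{-n},\qquad n\ge1. \tag{8}$$

We adapt the Lipschitz percolation construction of Refs. [15,21]. Let $Q_j$ be the cube of side $L$ centered at $y_j=jL/k_0$, and set

$$\psi_{j,n}(x)=D\big(2n+32k_0|x-y_j|^2/L^2\big),\qquad n\ge1.$$

Call the cell $(j,n)$ *good* if it contains a *patch*, meaning a configuration between $\psi_{j,n}$ and $\psi_{j,n}+D$ that is $(f,\eta)$-stable in $Q_j$. By tilt symmetry, a cell is bad with probability at most $\epsilon_0$.

Among any $m$ cells, a fixed fraction are pairwise either horizontally disjoint or vertically separated by at least $D$. Since $L^de^{-cD}$ is small, all $m$ cells are bad with probability at most $(2\epsilon_0)^{cm}$.

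Consider self-avoiding paths of cells that start anywhere on level $1$. A step goes either up, $(j,n)\to(j,n+1)$, or diagonally down, $(j,n)\to(j',n-1)$ with $|j-j'|_\infty=1$. A path to a given cell on level $n+1$ has $m\ge n$ upward steps, and there are at most $9^{dm}$ such paths.

Let $n_j$ be the highest level reached in column $j$ by paths that step up only from bad cells. Summing over paths gives $\mathbb P(n_j>n)\le e^{-n}$. By construction, $(j,n_j)$ is good and neighboring $n_j$ differ by at most one.

Let $W$ be the minimum of these patches. A site $x\in\partial Q_j$ lies within $L/4$ of a center $y_i$ with $|i-j|_\infty\le k_0$. At this site, patch $j$ is at least $D(2n_j+8k_0)$ and patch $i$ is at most $D(2n_j+4k_0+1)$. Every patch therefore exceeds $W$ by at least $D$ on its boundary. The minimum rule proves Statement 1.

At $T=0$ the interface stays below $W$, so *every $0$-blocked force is at most $f_c$*.

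This also shows that $f_c>0$ for large $K$. Choose $h_0\in(\bar P/K,h_+)$ and a large fixed $D=L$. With high probability, every column of the cube has a maximum of $P_x$ above $Kh_0$ within $[0,L]$. The configuration through these maxima is $0$-stable up to the force $Kh_0-\bar P-2dL$, which grows linearly with $K$.

### C. From local stability to blocking

We next show that stability in most places implies blocking at a slightly smaller force, with control of the scale. The norms $\|\cdot\|_p$ on a torus and $\|\cdot\|_{p,Q}$ on a cube are normalized by the number of sites. In this subsection $\delta$ is any small number and $\lambda=\ln(1/\delta)$.

**Statement 2.** *Given $B_0$, there is $C_1$ such that the following holds for small $\delta$, uniformly in $|f|\le B_0$ and $\eta\in[0,1]$. Let $M$ be the first power of two above $\exp(\lambda^{C_1})$. Tile a torus of side $N\ge M^2$, a power of two, by cubes of side $M$. Suppose that with probability at least $1/2$ there is a configuration with*

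$$\|u\|_\infty\le N,\qquad\|\Delta u\|_{4d}\le B_0 \tag{9}$$

*that is $(f,\eta)$-stable in all but a fraction $1/M$ of the tiles. Then $f-\delta$ is $\eta$-blocked at a scale $D\in[1/\delta,M]$.*

It suffices to prove an induction step for $\delta\le\kappa\le C$: if $f-2\kappa$ is blocked at scale $D_0$, then $f-\kappa$ is blocked at a scale between $1/\delta$ and $D_0\exp(\lambda^C)$. The flat configuration shows that a sufficiently negative force is blocked, and $O(\lambda)$ steps then reach $\kappa=\delta$. For large $C_1$, all cube sides used below divide $M$.

For the induction step, we show that $u$ is nearly flat on many cubes at some scale. This is too improbable unless $f-\kappa$ is blocked. Put $p=2d$, choose powers of two

$$\Lambda\asymp\delta^{-5p},\qquad k\asymp\lambda^3,\qquad\ell_0\asymp\sqrt{D_0}\,\Lambda^{d+2},$$

and set $\epsilon=k^{-2d-4}$.

*Choice of scale.* Let $Y=\kappa+\Delta u$, and let $Y_j$ be its block average on cubes of side $\ell_j=\ell_0\Lambda^j$. The numbers $S_j=\|(Y_j)_+\|_p^p$ decrease with $j$. They lie in $[\kappa^p,C]$, because $Y$ has mean $\kappa$. Hence $S_{j-1}\le(1+\epsilon^p)S_j$ for some $j\le J=C\lambda\epsilon^{-p}$.

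Write $\ell=\ell_j$, and let $a$ be the value of $Y_j$ on an $\ell$-cube $Q$. For $a>0$,

$$y_+^p-a^p-pa^{p-1}(y-a)\ge(y-a)_+^p.$$

Averaging this inequality with $y=Y_{j-1}$ shows that the cubes with

$$a\ge\kappa/2,\qquad\|(Y_{j-1}-a)_+\|_{p,Q}\le2\epsilon a \tag{10}$$

contribute at least $S_j/2$ to $S_j$. By Cauchy–Schwarz and (9), they form a fraction at least $c\delta^{2p}$ of all cubes.

Put $R=\Lambda\ell$. Every $u$ obeying (9) has $\|u-u^\circ\|_2\le CR^2$ for some $u^\circ$ in a fixed family of at most $CN\exp[C(N/R)^d]$ functions. Indeed, wave numbers $|\mathbf k|>1/R$ contribute at most $CR^2$. The other nonzero modes lie in an ellipsoid with semiaxes $C/|\mathbf k|^2$, which we cover by comparing volumes.

Discard the cubes where $u$ is unstable, where $\|Y\|_{p,Q}>\Lambda^{1/4}$, or where $\|u-u^\circ\|_{1,Q}>\Lambda^3\ell^2$. They form a fraction $O(\Lambda^{-1/2})\ll\delta^{2p}$. At least $n=(N/\ell)^d/\Lambda$ cubes obeying (10) remain.

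*Shape in a remaining cube.* Write $u=\psi+g$, with $\Delta g=Y-a$ in $Q$ and $g=0$ on $\partial Q$. Then $\Delta\psi=a-\kappa$.

The Dirichlet Green function $\mathsf G$ of a cube obeys the standard bound $|\nabla\mathsf G(x,y)|\le C(1+|x-y|)^{1-d}$. For a source $\sigma$ this gives

$$\|\mathsf G\sigma\|_\infty+\ell\|\nabla\mathsf G\sigma\|_\infty\le C\ell^2\|\sigma\|_{p,Q},\qquad\|\mathsf G\sigma\|_{1,Q}\le C\ell^2\|\sigma\|_{1,Q}.$$

The source $Y-Y_{j-1}$ has mean zero on blocks of side $\ell/\Lambda$. By the Poincaré inequality for $\mathsf G(x,\cdot)$ on these blocks, it contributes at most $C\ell^2\Lambda^{-1}\|Y\|_{p,Q}\le\epsilon a\ell^2$ to $|g|$. The other source, $Y_{j-1}-a$, has mean zero and obeys (10). Therefore

$$g\ge-C\epsilon a\ell^2,\qquad\|g\|_{1,Q}\le C\epsilon a\ell^2,\qquad|g|+\ell|\nabla g|\le\Lambda\ell^2.$$

The last bound places $g$ within $\ell^2/\Lambda$ of a member $\gamma$ of a fixed family $\mathcal G$ of at most $\exp(\Lambda^{2d+1})$ step functions.

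There are far fewer possibilities for $\psi$. It has constant Laplacian and obeys $\|\psi-u^\circ\|_{1,Q}\le2\Lambda^3\ell^2$. The difference of two such functions is a quadratic plus a harmonic function, so its $m$th differences in the middle of $Q$ are at most $(Cm/\ell)^m\Lambda^3\ell^2$. On a central cube $Q'$ of side $c\ell$, the discrete Taylor formula approximates it to within $2^{-m}\Lambda^3\ell^2$ by a polynomial of degree $m$.

Take $m=C\lambda$. Given $u^\circ$, a list of $\exp(C\lambda^{d+1})$ admissible pairs $(\psi,a)$ then approximates all others, to within $\ell^2/\Lambda$ in $\psi$ and $1/\Lambda$ in $a$. Replace $(\psi,a)$ by its approximant and put $\tilde u=u-\psi$. With $\omega=C\epsilon a\ell^2$, some $\gamma\in\mathcal G$ satisfies

$$|\tilde u-\gamma|\le\omega\ \text{ and }\ \gamma\ge-\omega\ \text{ on }\bar Q',\qquad\|\gamma\|_{1,Q'}\le\omega. \tag{11}$$

Moreover, $\tilde u$ is stable in $Q'$ at force $f-\kappa+a$ in the shifted disorder.

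*Probability of this shape.* Fix $(\psi,a)$. Condition (11) still permits narrow upward spikes, which we remove using the induction hypothesis.

For each $\gamma$ obeying the last two bounds in (11), let $\Gamma$ be the largest function on $\bar Q'$ with $\Gamma\le\gamma$ and $\Delta\Gamma\ge-(a+\kappa)$. Then $\Gamma\ge-\omega$, and $\Delta\Gamma=-(a+\kappa)$ on $O=\{\Gamma<\gamma\}\subset Q'$.

Apply Statement 1 at force $f-2\kappa$ to the disorder shifted further by $\Gamma+3\omega$. It gives $W$ such that $\Gamma+3\omega+W$ is stable in $O$ at force $f-\kappa+a$. Since $\omega/D_0\ge c\Lambda^{2d+3}$, Eq. (8) gives $0\le W\le\omega$ on $\bar Q'$ for all $\gamma$ at once, except with probability $e^{-\Lambda}$. By the minimum rule,

$$u'=\min(\tilde u,\ \Gamma+3\omega+W)$$

is stable in $Q'$ at force $f-\kappa+a$.

The sub-mean-value inequality at radius $\ell/k^2$ gives $\Gamma\le C(k^{2d}\omega+a\ell^2/k^4)$ in the middle half of $Q'$. There we have $|u'|\le CaL^2/k^2$, with $L=\ell/k$. Hence $ck^d$ disjoint cubes of side $L$ each admit a stable configuration in a fixed slab of height $D=aL^2/C_0$.

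If a single such cube does so with probability at least $1-\epsilon_0$, then $f-\kappa$ is blocked at scale $D$ and the induction step is complete. Otherwise, a stable $\tilde u$ obeying (11) exists with probability at most

$$e^{-\Lambda}+(1-\epsilon_0)^{ck^d}\le e^{-c'k^d}.$$

*Counting.* Suppose the second alternative holds for all $j$ and $a$. The existence of $\tilde u$ depends only on the columns in $Q'$, so different cubes are independent. Sum over $j$, over $u^\circ$, over the at most $(e\Lambda)^n$ choices of $n$ cubes, and over their pairs $(\psi,a)$. The probability that $u$ exists is then at most

$$J\exp\big[n(C\lambda^{d+1}-c'k^d)\big]<\tfrac12.$$

This contradicts the hypothesis and proves Statement 2.

### D. Dissipation

A slowly moving interface supplies the configurations needed in Statement 2. We show this by the entropy production method [22].

Run (5) on a torus, starting from independent heights uniform in $[0,1]$. By no-passing and stationarity, this initial condition changes the mean height by at most one. At fixed time, the mean height converges as $N\to\infty$ to its value on $\mathbb Z^d$, because the drift is local and Lipschitz.

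For fixed disorder, let $\mathcal P$ be the probability density of $u$ and define

$$I_x=\int(\partial_x\mathcal H_f+T\partial_x\ln\mathcal P)^2\,\mathcal P\,du.$$

Expanding the square and integrating by parts gives

$$\int(\partial_x\mathcal H_f)^2\,\mathcal P\,du\le I_x+CT. \tag{12}$$

The free energy $\int(\mathcal H_f+T\ln\mathcal P)\mathcal P$ starts below $CN^d$ and decreases at the rate $\sum_xI_x$. Since $F$ is bounded, $u_x(t)$ has second moment $O(t^2)$, and the entropy per site is at most $C\ln t$ for large $t$. Since $F$ has mean zero, $V_x(u)/u\to0$, so $\mathbb E|V_x(u_x(t))|=o(t)$ uniformly in $N$. The elastic energy is nonnegative. Therefore

$$\frac1t\int_0^t\mathbb EI_x\,ds\le f\,\frac{\mathbb Eu_0(t)}t+o(1). \tag{13}$$

To check (9), split $u$ by Duhamel's formula. The initial part has bounded Laplacian. The noise part has a Gaussian Laplacian of variance $O(T)$. The forced part $y$ solves $\dot y=\Delta y+F+f$ and obeys the maximal regularity bound for symmetric Markov semigroups [23],

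$$\int_0^t\|\Delta y\|_{4d}^{4d}\,ds\le C\int_0^t\|F+f\|_{4d}^{4d}\,ds,$$

uniformly in $t$ and $N$. Fix a large $B_0$ and take $N$ large given $t$. Then (9) holds with probability at least $3/4$ for at least half of the times. Together with (13), this proves the following.

**Statement 3.** *Let $0<f\le f_c$, $0\le T\le1$ and $\epsilon'>0$. On arbitrarily large tori whose side is a power of two, there is a time at which (9) holds with probability at least $3/4$ and $\mathbb EI_x\le2fv_-(f,T)+\epsilon'$.*

Apply this at $T=0$ and force $f_c-\delta/4$, where $v_-\le0$. By (12), the total forces are smaller than $\delta/8$ throughout all but an arbitrarily small expected fraction of the tiles. Statement 2, with $\delta/8$ in place of $\delta$, gives

$$f_c-\delta/2\ \text{ is }0\text{-blocked at a scale }D\in[1/\delta,\ \exp(\lambda^C)]. \tag{14}$$

## III. Creep for pins of any strength

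Let $f=f_c-\delta$, and take the cells of Sec. II B for the blocked force in (14). We let each patch follow the thermal noise, so that it holds back the interface for a long time.

Consider a good cell with cube $Q$, paraboloid $\psi$ and patch $\bar u$. Let $w$ minimize

$$\mathcal H_{f+\delta/4}(w)+\sum_{x\in Q}(\psi_x-w_x)_+^3$$

among configurations $w\le\bar u$ that equal $\bar u$ on $\partial Q$. At a contact point in $Q$ the derivative would be at least $\delta/4$, so there is no contact. Thus $w$ is a critical point with Hessian $A\ge0$. The critical point equation at the maximum of $\psi-w$ gives $w\ge\psi-C$.

Starting from $Z=0$, and with $Z=0$ on $\partial Q$, solve

$$dZ=-(A+\sqrt\delta)Z\,dt+\sqrt{2T}\,dB$$

with the same noise as in (5). The added cubic term only pushes forward. Taylor expansion therefore shows that $y=w+Z$ satisfies

$$dy_x-[\Delta y_x+F_x(y_x)+f]\,dt-\sqrt{2T}\,dB_x\ge\big[\delta/4-\sqrt\delta\,|Z_x|-CZ_x^2\big]dt. \tag{15}$$

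The right side is positive until $\max_x|Z_x|$ reaches $c_1\sqrt\delta$, for a small constant $c_1$. Call the time this takes the *lifetime* $\tau$ of the cell.

Since $A\ge0$, the Gaussian process $Z_x$ has variance at most $T/\sqrt\delta$. Its increments have variance at most $CT|t-s|$. Gaussian concentration for the supremum on each unit time interval gives

$$\mathbb P(\tau\le t)\le CL^d(1+t)\,e^{-c\delta^{3/2}/T}. \tag{16}$$

Put $t_0=e^{c\delta^{3/2}/T}/(C'L^d)$ with $C'$ large. If $t_0<1$, Eq. (2) follows from the trivial bound $v_+\le C$. Otherwise, (16) gives $\mathbb Ee^{-\tau/t_0}\le\epsilon_0$ for every good cell.

Now give each path of cells a duration. An upward step from a good cell takes the lifetime of that cell, with $Z$ started when the path arrives. All other steps take no time.

For fixed disorder, the strong Markov property bounds the mean of $\exp(-\text{duration}/t_0)$ by the product of $\epsilon_0+\mathbf 1_{\rm bad}$ over the $m$ upward steps. The disorder average of this product is at most $[2(2\epsilon_0)^c]^m$. Let $n_j(t)$ be the highest level reached in column $j$ by time $t$. The path count of Sec. II B yields

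$$\mathbb P\big(n_j(t)>n\big)\le e^{t/t_0-n}. \tag{17}$$

Neighboring $n_j(t)$ again differ by at most one. The cell $(j,n_j(t))$ is good, and its lifetime, counted from the first arrival, has not expired. Otherwise a path would have reached the next level.

Let $y(t)$ be the minimum of the corresponding moving patches $w+Z$. Since $D$ is large, each patch lies above $y$ on its boundary, and $y$ can only jump upward when a level changes. Between jumps, (15) makes $y$ a supersolution of (5). As $y(0)\ge0$, no-passing gives $u(t)\le y(t)$.

By (17), $\mathbb Eu_0(t)\le CD(1+t/t_0)$. Hence

$$v_+\le CD^{d+1}e^{-c\delta^{3/2}/T},$$

and (14) proves Eq. (2).

## IV. Creep for strong pins

We prove (3) by contradiction. A velocity that is too small produces a surface stable against small moves. If the soft modes of this surface are localized, it can be deformed to resist a force above $f_c$.

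Throughout, $f=f_c-\delta$ and $M$ is as in Statement 2. The small parameter $\eta\ge\sqrt\delta$ will be fixed in Sec. IV C.

### A. Activated moves

**Statement 4.** *There is $E_0=C\eta^3$ with the following property. If $v_-(f,T)\le e^{-2E_0/T}$ along a sequence $T\to0$, then $f-2\delta$ is $\eta$-blocked at a scale $D\le M$.*

Suppose that $|\partial_x\mathcal H_f(u)|\le\delta/2$ in a tile $Q$, but that $u$ is not $(f-\delta,\eta)$-stable there. Some move $z$ then lowers $\mathcal H_f$ by more than $\delta|z|_1$. Taylor expansion forces $|z|_1\ge c\delta$. We may therefore choose $z$ from a fixed finite set, independent of $T$, $N$ and the disorder, and still gain an energy $c\delta^2$.

The function $\mathcal E(s)=\mathcal H_f(u+sz)-\mathcal H_f(u)$ is a multiple of $s^2$ up to an error $O(\delta\eta+\eta^3)$. Since $\mathcal E(1)<0$, we have $\mathcal E(s)\le E_0=C\eta^3$ on $[0,1]$.

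For fixed $z$, let $\mathcal A_z$ be the set of $u$ with $\mathcal E(1)\le-c\delta^2$ and $\max\mathcal E\le E_0$. Write $\mathcal P=\Psi^2e^{-\mathcal H_f/T}$, so that $I_x=4T^2\int(\partial_x\Psi)^2e^{-\mathcal H_f/T}$. We have

$$\Psi(u)^2\le2\Psi(u+z)^2+2\int_0^1\sum_{x\in Q}[\partial_x\Psi(u+sz)]^2\,ds.$$

Multiply by $e^{-\mathcal H_f(u)/T}$, integrate over $\mathcal A_z$, and translate the integration variable. This gives

$$\int_{\mathcal A_z}\mathcal P\le2e^{-c\delta^2/T}+T^{-2}e^{E_0/T}\sum_{x\in Q}I_x. \tag{18}$$

Under the hypothesis, Statement 3 provides a torus and a time with $\mathbb EI_x\le Ce^{-2E_0/T}$. By (12) and (18), the probability that a tile is not $(f-\delta,\eta)$-stable tends to zero along the sequence. Once it is below $1/(4M)$, Markov's inequality and Statement 2 prove Statement 4.

### B. Localization of the soft modes

In this subsection the constants $c,C$ are independent of $K$. On the torus of side $N=M^3$, consider

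$$\mathcal H^*=\mathcal H_{f-2\delta}+\frac\mu2\sum_xu_x^2,\qquad\mu=\delta/M^2.$$

The $\eta$-stable configurations of $\mathcal H^*$ are closed under limits and minima. They include the constant $CK/\mu$, and the force condition at their lowest point keeps them above $-CK/\mu$. Hence there is a lowest one, $w$, with $|w|\le CK/\mu\le N/2$. Let $A$ be the Hessian of $\mathcal H^*$ at $w$.

**Statement 5.** *For $K\ge K_0$, the matrix $A$ is almost surely positive definite. With probability at least $0.9$, its inverse $G$ satisfies*

$$0\le G_{xy}\le N^{-d}\qquad\text{whenever }|x-y|\ge r=C\ln N. \tag{19}$$

The diagonal entries of $A$ are not independent, because the interface selects its pins. We first derive a conditional bound of Wegner's type [24] and then use fractional moments [25].

*Position within a pin.* By (7), a configuration $w'\le w$ is stable as soon as it is stable against moves that stay below $w$.

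If $\partial_x\mathcal H^*(w)>0$, this would let us lower $w_x$ slightly. So $w$ is a critical point and $|\Delta w|\le CK$. Stability gives $z\cdot Az\ge0$ for $z\ge0$. The off-diagonal entries of $A$ are nonpositive, so $A\ge0$.

Next, $P_x(w_x)\ge Kh_-/2$. Otherwise, lower $w_x$ to the preceding pin maximum, a distance of at most $2\xi_+$. Over the next interval of length $\eta$ we have $\partial_x\mathcal H^*\ge Kh_-/4-C>0$, so the lowered configuration would be stable.

The relative position $s=(w_x-\theta)/\xi$ in the occupied pin therefore lies in a fixed compact subset of $(0,s_1)$. In that interval $\phi$ has a single critical point, a nondegenerate maximum. Also $A_{xx}=2d+\mu+P_x'(w_x)\ge0$. For large $K$, every site thus falls into one of two classes:

$$\text{top sites: }P_x''\le-cK\text{ on }[w_x,w_x+\eta];\qquad\text{flank sites: }A_{xx}\ge cK. \tag{20}$$

*Stiffening a pin.* Increase the width $\xi$ of the occupied pin at $x$, keeping its left end fixed and shifting the later pins. Adjust $h$ so that $P_x(w_x)$ is unchanged. Since $\beta'<0$, this lowers $P_x$ behind $w_x$ and raises it on $[w_x,w_x+\eta]$.

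The configuration $w$ remains stable. Any stable $w'\le w$ in the new landscape was already stable in the old one, because moves below $w$ cost at least as much there. Hence *$w$ remains the lowest stable configuration*. Meanwhile,

$$\frac{\partial A_{xx}}{\partial\xi}=\frac{P_x(w_x)\,|\beta'(s)|}{\xi^2}\ge cK. \tag{21}$$

Number the pins in each column from the first renewal point above $-N$. Fix these points, the labels of the occupied pins, and the parameters of all other pins.

The critical point equation expresses the occupied strengths through $w$ and the occupied widths, with Jacobian $\partial h/\partial w=-\mathrm{diag}[1/K\phi(s_x)]\,A$. At fixed widths, this map is injective on the set where $w$ is the lowest stable configuration. As in the Kac–Rice method [26], a change of variables gives a joint density of $(w,\xi)$ proportional to

$$\mathbf 1\{w\text{ is the lowest stable configuration}\}\;\det A\;\prod_x\frac{q(h_x,\xi_x)}{\phi(s_x)}. \tag{22}$$

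In particular, $\det A>0$ almost surely.

Now condition also on $w$ and on the widths $\xi_y$ for $y\ne x$. Let $\rho_x$ be the value of $\rho$ for the occupied pin at $x$. Increasing $\xi_x$ by at most $c\rho_x$ keeps the indicator equal to one, increases $\det A$, and changes the last factor by a bounded ratio. The normalized conditional density of $\xi_x$ is therefore at most $C/\rho_x$.

Fix a number $\Sigma$ and a small $t$. The distance $\rho_x$ is Lipschitz in $\xi_x$. By (21), the set where $0<A_{xx}-\Sigma\le tK\rho_x$ has diameter at most $Ct\rho_x$, and $\rho_x$ varies on it by a bounded factor. Thus

$$\mathbb P\big(0<A_{xx}-\Sigma\le tK\rho_x\ \big|\ \text{all the conditioned data}\big)\le Ct. \tag{23}$$

*Path expansion.* Repeated use of the resolvent identity gives

$$G_{xy}=\sum_{x=x_1,\dots,x_n=y}\ \prod_{i=1}^ng_i,$$

where the sum runs over self-avoiding lattice paths. The factor $g_i>0$ is the diagonal Green function at $x_i$ with $x_1,\dots,x_{i-1}$ deleted. It has the form $1/(A_{x_ix_i}-\Sigma_i)$. At fixed $w$, the number $\Sigma_i$ does not depend on the widths at $x_1,\dots,x_i$.

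Using (23) successively at $x_1,x_2,\dots$, we obtain

$$\mathbb E\prod_i(K\rho_{x_i}g_i)^{1/2}\le C^n.$$

There are at most $N^d(2d)^n$ paths. By Markov's inequality, with probability at least $0.95$ all paths with $n\ge r$ satisfy

$$\prod_iK\rho_{x_i}g_i\le C^n. \tag{24}$$

It remains to bound $\prod_i\rho_{x_i}^{-1}$. The third differences of the lattice heat kernel have $\ell^1$ norm at most $C(1+t)^{-3/2}$, which is integrable in time. So $|\Delta w|\le CK$ implies $|\nabla^3w|\le CK$, and the integers $\nu_x=\lfloor w_x/K\rfloor$ have bounded third differences.

Given $\nu$ and its first and second differences at one site, there are at most $C$ possibilities for these data at a neighbor. There are therefore at most $N^CC^n$ possible sequences $(x_i,\nu_{x_i})$ along paths of length $n$.

Let $X_{x,\nu}$ be the largest $1/\rho$ among the pins of column $x$ that meet $[K\nu,K(\nu+1)]$. These variables are independent in different columns, and $\mathbb EX_{x,\nu}^{1+b}\le CK$. A second union bound shows that, with probability at least $0.95$, all paths with $n\ge r$ satisfy

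$$\prod_i\rho_{x_i}^{-1}\le\big(CK^{1/(1+b)}\big)^n. \tag{25}$$

Equations (24) and (25) give $\prod_ig_i\le(CK^{-b/(1+b)})^n$. For $K\ge K_0$ this is below $(4de)^{-n}$, and the sum over paths is at most $e^{-r}\le N^{-d}$. This proves Statement 5.

### C. The barrier

Fix $K\ge K_0$ and work on the event (19). Define the susceptibility $\chi_y=\sum_{y'}G_{yy'}$, and let $x$ be the site where $g=G_{xx}$ is largest. Positive definiteness gives $G_{yy'}\le g$, so

$$\max_y\chi_y\le Cr^dg+1. \tag{26}$$

If $x$ is a flank site, then $A_{xx}g\le1+2dg$, and hence $g\le1$.

If $x$ is a top site, test the stability of $w$ with the move $z_y=\eta G_{xy}/\chi_x$. At a flank site $y$ we have $z_y\le(C/K)\sum_{y'\sim y}z_{y'}$. Flank sites therefore carry only a fraction $O(K^{-3})$ of $\sum_yz_y^3$. By (20), the cubic remainder in the energy is negative for large $K$, and

$$0\le\mathcal H^*(w+z)-\mathcal H^*(w)\le\frac{\eta^2g}{2\chi_x^2}-c\,\frac{\eta^3g^3}{\chi_x^3}.$$

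Thus $g^2\le C\chi_x/\eta$. In either case, (26) gives

$$\max_y\chi_y\le Cr^{2d}/\eta. \tag{27}$$

Now choose $\eta=C_2\sqrt\delta\,r^{2d}$ with $C_2$ large. This is admissible for small $\delta$, because $r=C\ln N\le\lambda^C$ does not depend on $\eta$. Put $w'=w+20\delta\chi$. Since $A\chi=1$, Eq. (27) implies

$$\partial_y\mathcal H^*(w')\ge20\delta-C\delta^2\chi_y^2\ge10\delta\qquad\text{for all }y. \tag{28}$$

Suppose that $v_-(f,T)\le e^{-2E_0/T}$ along a sequence $T\to0$. Statements 4 and 1 give an $(f-2\delta,\eta)$-stable surface $W$, with $0\le W\le M^2$ with probability at least $0.9$. Being nonnegative, $W$ is also stable for $\mathcal H^*$. Hence $w\le W$ and $\mu w'\le2\delta$.

Removing the confining term from (28), we find that with probability at least $0.8$ the configuration $w'$ is $0$-stable at the force

$$f-2\delta+8\delta=f_c+5\delta.$$

It also obeys (9), provided $B_0$ was chosen large enough. By Statement 2, $f_c+4\delta$ is $0$-blocked. This is impossible, since no force above $f_c$ is blocked.

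Therefore $v_-(f,T)>e^{-2E_0/T}$ for all small $T$, where

$$2E_0=C\eta^3=C'\delta^{3/2}r^{6d}\le\delta^{3/2}\lambda^{C''}.$$

This proves Eq. (3), and with it Eq. (4).

In conclusion, the creep barrier of an infinite interface among smooth strong pins vanishes at threshold with exponent $3/2$ in every dimension. Reference [6] argued that critical fluctuations do not enter the barrier, and our result supports this up to logarithms. What remains is nevertheless singular: the localized modes undergo saddle-node bifurcations, so the barrier has no regular expansion in $f_c-f$. Whether the logarithm in (4) can be removed, and whether (3) extends to weak pinning, remain open.
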